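\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\Box$\medskip}

\title{Multi-kink solutions and kink resolution for a complex cubic Camassa-Holm equation with linear dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complex cubic equation with linear dispersion
\[
m_t=bu_x+\tfrac12[m(|u|^2-|u_x|^2)]_x-\tfrac12m(u\bar u_x-u_x\bar u),\qquad m=u-u_{xx},
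\]
was obtained by Xia and Qiao as a reduction of an integrable two-component system. For $b<0$ they found a single weak kink. We show that the equation has $N$-kink solutions for every $N$. They are global in time and obey a canonical, Liouville integrable Hamiltonian system, which we solve by Hankel determinants. Explicit real $N$-kink solutions of the two-component system follow for every $b\neq0$. Moreover, every solution with $|m(x,0)|\le\sqrt{-b}$ and $|u(x,0)|\to\sqrt{-b}$ as $|x|\to\infty$ is shown to resolve, as $t\to\pm\infty$, into a train of kinks and traveling kink pairs, with one kink for each eigenvalue. No smoothness, rate of decay or spectral assumption is required. The results cover the real modified Camassa-Holm equation as well.
\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\begin{equation}
m_t-bu_x+2mu_x+m_xu=0,\qquad m=u-u_{xx},
\end{equation}
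has peaked solitons (peakons) when $b=0$, and two results describe their role. Beals, Sattinger and Szmigielski \cite{BSS} solved the $N$-peakon system by the classical moment problem. Eckhardt and Teschl \cite{ET} showed that general decaying solutions split into a train of peakons at large times.

Xia and Qiao \cite{XQ} introduced the two-component system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
m_t=bu_x+\frac12[m(uv-u_xv_x)]_x-\frac12m(uv_x-u_xv),\\[2pt]
n_t=bv_x+\frac12[n(uv-u_xv_x)]_x+\frac12n(uv_x-u_xv),\\[2pt]
m=u-u_{xx},\quad n=v-v_{xx},
\end{array}\right.
\end{equation}
and gave its Lax pair and bi-Hamiltonian structure. The reduction $v=\bar u$ is
\begin{equation}\label{eq}
m_t=bu_x+\tfrac12[m(|u|^2-|u_x|^2)]_x-\tfrac12m(u\bar u_x-u_x\bar u).
\end{equation}
For real $u$ this is the modified CH (FORQ) equation \cite{Fo,Fu,OR,Q}. The multi-peakon solutions in \cite{XQ} require $b=0$. For $b\neq0$ that paper gives one solution, the weak kink
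\begin{equation}\label{oldkink}
u=C\sgn(x+\tfrac12bt)\big(e^{-|x+\frac12bt|}-1\big),\qquad |C|^2=-b.
\end{equation}

The dispersionless case has since been studied in depth. Conservative multi-peakons were constructed by inverse spectral methods for the modified CH equation \cite{CS}, for a related two-component system \cite{CHS}, and for (\ref{eq}) \cite{ACS}. Local well-posedness and blow-up for (\ref{sys}) are treated in \cite{YQY}. In the presence of dispersion, patched traveling waves of the real equation are given in \cite{GLL}, and Riemann-Hilbert methods give long-time asymptotics for regular decaying data \cite{YF,ZZF}. As for kinks, Xia, Qiao and Li \cite{XQL} found that the sum of two real kinks of the shape (\ref{oldkink}) never gives a two-kink solution, and turned to one kink interacting with peakons. We know of no earlier multi-kink solution of (\ref{sys}) or (\ref{eq}), and of no result in which kinks emerge from general data.

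In this paper we prove the analogues of the results of \cite{BSS} and \cite{ET} for the kinks of (\ref{eq}) with $b<0$. The starting point is that the momentum of (\ref{oldkink}) is a step function with $|m|^2=-b$, and that the flow preserves the class of all such step functions. Their jump positions and phase jumps are canonical coordinates of an integrable system, which is solved explicitly in Theorem \ref{thmN}. Since $m$ is bounded, these solutions satisfy the equation in the ordinary sense of distributions. Unlike for cubic peakons, no product has to be regularized. Theorem \ref{thmR} then shows that kinks describe the large-time behavior of all solutions with $|m|^2\le-b$ whose amplitude $|u|$ tends to $\sqrt{-b}$ at infinity.

Several tools are borrowed. Our spectral problem turns out to be a canonical system in the Arov gauge, whose Weyl theory is developed in \cite{BLY}. The link between step coefficients and Jacobi matrices is a form of Kac's correspondence; see \cite{EK}. The measure in (\ref{mu}) is modeled on Khrushchev's formula \cite{Kh}, and the scheme of compactness and rigidity follows Martel and Merle \cite{MM}. We prove the spectral facts that we need.

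Section 2 treats weak solutions and the spectral problem. Section 3 is devoted to $N$-kink solutions and Section 4 to the resolution theorem. Section 5 lists some remaining questions.

\section{Weak solutions, Lax pair and spectrum}

By the scaling $u(x,t)\mapsto\sqrt{-b}\,u(x,-bt)$ it suffices to study (\ref{eq}) with $b=-1$. Let $\D$ be the open unit disk, $\T$ the unit circle and $\T'=\T\setminus\{1\}$. For bounded $m$ we put $u=\frac12e^{-|x|}*m$ and
\[
f=u-u_x=\int_{-\infty}^xe^{y-x}m\,dy,\qquad h=\bar u+\bar u_x=\int_x^\infty e^{x-y}\bar m\,dy,\qquad W=|u|^2-|u_x|^2=\re(fh).
\]
We work in the classes
\[
\B=\{m\in L^\infty(\R):|m|\le1\},\qquad \B_0=\{m\in\B:\ |u(x)|\to1\ \text{as }|x|\to\infty\}.
\]
For $m\in\B$ we have $|f|,|h|\le1$, and expanding the square gives
\begin{equation}\label{flat}
\min_{|\epsilon|=1}\frac12\int e^{-|x-a|}|m-\epsilon|^2dx\le2-2|u(a)|\le2(1-W(a)).
\end{equation}
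A \emph{weak solution} is a function $m$ that is bounded on bounded time intervals, is weak-$*$ continuous in $t$, and satisfies (\ref{eq}) in distributions.

\begin{proposition}\label{wp}
For every $m^0\in\B$ there is a unique weak solution with $m(\cdot,0)=m^0$. It exists and belongs to $\B$ for all $t\in\R$.
\end{proposition}
\begin{proof}
We use Lagrangian coordinates, as was done for the real equation in \cite{GL}. For a weak solution, $W$ is Lipschitz in $x$. So the characteristics $X_t=-\frac12W(X,t)$, $X(y,0)=y$, form a bi-Lipschitz flow. Put $J=X_y$ and $M=m(X,t)J$, and evaluate $f$ and $h$ at $X$. Then (\ref{eq}) is equivalent to
\begin{equation}\label{lag}
X_t=-\tfrac12\re(fh),\qquad 4M_t=-2(\bar h-f)J-(fh-\bar f\bar h)M,
\end{equation}
where $f=\int_{-\infty}^ye^{X(y')-X(y)}M\,dy'$ and $h=\int_y^\infty e^{X(y)-X(y')}\bar M\,dy'$. Differentiation in $y$ gives
\begin{equation}\label{lag2}
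f_y=M-Jf,\qquad h_y=Jh-\bar M,\qquad 4J_t=-(h-\bar f)M-(\bar h-f)\bar M.
\end{equation}
System (\ref{lag}) is a locally Lipschitz ordinary differential equation for $(X-y,M)\in W^{1,\infty}\times L^\infty$. This gives local existence and uniqueness. By (\ref{lag}) and (\ref{lag2}), $J^2-|M|^2$ keeps its initial value $1-|m^0|^2\ge0$. As long as $J>0$ we therefore have $|m|\le1$ and $|J_t|\le J$. Hence $e^{-|t|}\le J\le e^{|t|}$, and the solution is global.
\end{proof}

The spatial part of the Lax pair of \cite{XQ} is
\[
\begin{pmatrix}\phi_1\\ \phi_2\end{pmatrix}_x=\frac12\begin{pmatrix}-\alpha&\lambda m\\-\lambda\bar m&\alpha\end{pmatrix}\begin{pmatrix}\phi_1\\ \phi_2\end{pmatrix},\qquad \alpha^2=1+\lambda^2.
\]
Let us write
\[
\alpha=\frac{1+\zeta}{1-\zeta},\qquad\lambda=\frac{2\sqrt\zeta}{1-\zeta},\qquad z=\frac{\zeta}{1-\zeta}.
\]
Then $\re z>-\frac12$ in $\D$, while on $\T'$ we have $\re z=-\frac12$ and $z\bar\zeta=1+z=-\bar z$. The ratios $F=\phi_1/(\sqrt\zeta\phi_2)$ and $G=\phi_2/(\sqrt\zeta\phi_1)$ satisfy the Riccati equations
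\begin{align}
F_x&=(1+z)m-(1+2z)F+z\bar mF^2,\label{F}\\
-G_x&=(1+z)\bar m-(1+2z)G+zmG^2.\label{G}
\end{align}
Equation (\ref{eq}) is invariant under
\begin{equation}\label{sym}
m(x,t)\mapsto\bar m(-x,-t),
\end{equation}
which interchanges $f$ with $h$ and (\ref{F}) with (\ref{G}). It will thus be enough to argue for $F$. From now on $F$ and $G$ denote the solutions given by the next lemma, and $F'$, $G'$ their derivatives in $\zeta$.

\begin{lemma}\label{weyl}
For $m\in\B$, each of (\ref{F}) and (\ref{G}) has a unique solution on $\R\times\D$ that is analytic in $\zeta$ and bounded by $1$. At $\zeta=0$ we have $F=f$ and $G=h$. Weak-$*$ convergence of $m$ in $\B$ implies locally uniform convergence of $F$ and $G$.
\end{lemma}
\begin{proof}
Equation (\ref{F}) yields
\begin{equation}\label{disk}
(1-|F|^2)_x=\re(1+2z)\big(1+|F|^2-2\re(\bar mF)\big)+(1-|F|^2)\re(2z\bar mF-1-2z).
\end{equation}
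The first term on the right is nonnegative. So the solution with $F(a)=0$ stays in $\D$ for $x>a$. Letting $a\to-\infty$ and using the theorems of Montel and Arzel\`a-Ascoli, we obtain existence.

If $|\zeta|\le1/20$, the difference of two solutions bounded by $2$ satisfies a linear homogeneous equation whose coefficient has real part below $-\frac12$. Hence
\begin{equation}\label{uniq}
\text{for $|\zeta|\le1/20$, at most one solution of (\ref{F}) on $(-\infty,a)$ is bounded by $2$.}
\end{equation}
Uniqueness follows by analyticity, and $F=f$ at $\zeta=0$. The last claim follows from compactness and uniqueness, because (\ref{F}) is linear in $(m,\bar m)$.
\end{proof}

Let $D=\partial_t-\frac12W\partial_x$ be the derivative along characteristics.

\begin{lemma}\label{time}
For the solutions of Proposition \ref{wp} and $0<|\zeta|<1$,
\begin{equation}\label{Ft}
4DF=(\zeta^{-1}f-\bar h)+\big(\zeta-\zeta^{-1}-2\ii\im(fh)\big)F+(h-\zeta\bar f)F^2 .
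\end{equation}
The equation for $G$ is obtained by replacing $(D,f,h,F)$ with $(-D,h,f,G)$.
\end{lemma}
\begin{proof}
In the variables $(y,t)$, write (\ref{F}) as $F_y=A_0+A_1F+A_2F^2$ and (\ref{Ft}) as $F_t=B_0+B_1F+B_2F^2$. Here $(1-\zeta)(A_0,A_1,A_2)=(M,-(1+\zeta)J,\zeta\bar M)$. Substitution of (\ref{lag}) and (\ref{lag2}) gives
\[
A_{0,t}-B_{0,y}=A_0B_1-A_1B_0,\quad A_{1,t}-B_{1,y}=2A_0B_2-2A_2B_0,\quad A_{2,t}-B_{2,y}=A_1B_2-A_2B_1,
\]
which is the zero curvature equation of \cite{XQ} in Lagrangian form.

Fix $0<|\zeta|\le1/20$ and let $\hat F(y,t)$ solve (\ref{Ft}) with initial value $F(y,0)$. It is bounded by $2$ on a time interval whose length depends only on $\zeta$. By the three identities, the defect $\hat F_y-A_0-A_1\hat F-A_2\hat F^2$ satisfies a linear homogeneous equation in $t$, so it vanishes. Now (\ref{uniq}) gives $\hat F=F$. We iterate in time and extend the integrated form of (\ref{Ft}) analytically in $\zeta$.
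\end{proof}

Put $\Delta=1-\zeta FG$. The equations for $F$ and $G$ imply
\begin{equation}\label{Delta}
\Delta_x=z(\bar mF-mG)\Delta,\qquad 4D\Delta=\big[(h-\zeta\bar f)F-(f-\zeta\bar h)G\big]\Delta .
\end{equation}
Since $\re(1/\Delta)>\frac12$ in $\D$, Herglotz' theorem gives a probability measure $\mu=\mu_{x,t}$ on $\T$ with
\begin{equation}\label{mu}
\frac1{\Delta(\zeta)}=\int\frac{d\mu(\xi)}{1-\zeta\bar\xi},\qquad\text{and in particular}\qquad fh=\int\bar\xi\,d\mu(\xi).
\end{equation}
We set $c(\xi)=-\frac12\re\xi$.

\begin{lemma}\label{spec}
If $m^0\in\B_0$, then $m(\cdot,t)\in\B_0$ for all $t$, and the following statements hold.

(i) $F$ and $G$ extend analytically across $\T'$, where $|F|=|G|=1$. For fixed $t$, $F'$ is bounded for $x\le0$ and $\zeta$ in any closed arc of $\T'$.

(ii) The set $\Sigma$ of zeros of $\Delta$ in $\T'$ does not depend on $(x,t)$ and can accumulate only at $1$. The measure $\mu$ is carried by $\Sigma\cup\{1\}$. Its mass at $\xi\in\Sigma$ is $w_\xi=(1+|F'(\xi)|+|G'(\xi)|)^{-1}$, and
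\begin{equation}\label{trace}
1-W=\sum_{\xi\in\Sigma}(1+2c(\xi))\,w_\xi .
\end{equation}

(iii) For $\xi\in\Sigma$, with $z$, $F$, $G$ evaluated at $\zeta=\xi$,
\begin{equation}\label{w}
(\ln w_\xi)_x=-2\re(z\bar mF)=2\re(zmG),\qquad D\ln w_\xi=-\tfrac12\re[(h-\xi\bar f)F].
\end{equation}
For fixed $t$, $\ln w_\xi=-|x|+o(|x|)$ as $|x|\to\infty$.

(iv) The function $\sigma_\xi=w_\xi|F'(\xi)|$ is nondecreasing in $x$, with limits $0$ and $1$ at $\mp\infty$, and
\begin{equation}\label{sigma}
(\sigma_\xi)_x=2w_\xi\,\frac{1-\re(\bar mF)}{|1-\xi|^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $t=0$ first. With $F=f+\eta$, equation (\ref{F}) becomes
\[
\eta(x)=z\int_{-\infty}^xe^{y-x}\big[(m-2f+\bar mf^2)+2(\bar mf-1)\eta+\bar m\eta^2\big]dy .
\]
By (\ref{flat}), the integrals of $|m-2f+\bar mf^2|$ and $|\bar mf-1|$ over $(a,a+1)$ tend to zero as $a\to-\infty$. Given $R\ge1$, the right side is therefore a contraction on the ball of radius $1/(4R)$ in $L^\infty(-\infty,a)$, for all $|z|\le R$, once $-a$ is large. The fixed point is analytic in $z$ and tends to zero uniformly as $x\to-\infty$. By (\ref{uniq}), it provides an analytic continuation of $F$.

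On $\T'$, (\ref{disk}) reads $(1-|F|^2)_x=2\re(z\bar mF)(1-|F|^2)$. The averages of $\bar mF$ over $(a,a+1)$ tend to $1$ as $a\to-\infty$, so the averages of the coefficient tend to $-1$. Since $F$ is bounded near $-\infty$, this forces $|F|=1$. For $\zeta\in\T'$ both (\ref{F}) and (\ref{Ft}) preserve the circle $|F|=1$. By analytic dependence on parameters, $F$ extends across $\T'$ for all $(x,t)$. The bound on $F'$ at $t=0$ follows from Cauchy's estimate.

By (\ref{Delta}), $\Sigma$ is independent of $(x,t)$. On $\T'\setminus\Sigma$ the function $1/\Delta$ is analytic and has real part $\frac12$, so $\mu$ has no mass there. On $\T'$ we have $\zeta F'/F=|F'|$, and likewise for $G$. Hence $1/w_\xi=-\xi\Delta'(\xi)=1+|F'|+|G'|$. Formula (\ref{trace}) is the real part of the second identity in (\ref{mu}).

Differentiating (\ref{Delta}) in $\zeta$ at $\xi$ and using $G=\bar\xi\bar F$ gives (\ref{w}). The averages of $\bar mF$ at $-\infty$ and of $mG$ at $+\infty$ tend to $1$, which gives the asymptotics of $w_\xi$ at $t=0$. Since $|D\ln w_\xi|\le1$, each $w_\xi$ tends to zero as $|x|\to\infty$ at all times. Then $W\to1$ by (\ref{trace}), because $\sum w_\xi\le1$ and only finitely many $\xi$ have $1+2c(\xi)$ above a given positive number. Thus $m(\cdot,t)\in\B_0$, and the statements proved for $t=0$ hold for every $t$.

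Finally, $\sigma_\xi=\xi F'w_\xi/F$. From (\ref{F}) and (\ref{w}),
\[
(\ln(w_\xi/F))_x=1+2z-2z\bar mF,\qquad F'_x=-(1+2z-2z\bar mF)F'+\frac{m-2F+\bar mF^2}{(1-\xi)^2}.
\]
As $\xi/(1-\xi)^2=-|1-\xi|^{-2}$, we get (\ref{sigma}). At $-\infty$, $w_\xi\to0$ and $F'$ is bounded, so $\sigma_\xi\to0$. In the same way $\sigma_\xi=1-w_\xi-w_\xi|G'|\to1$ at $+\infty$.
\end{proof}

We call $\Sigma$ the \emph{spectrum} of $m$, and its points the eigenvalues.

\section{Multi-kink solutions}

\subsection{The $N$-kink dynamical system}

Consider first the two-component system (\ref{sys}) with any $b\ne0$. Let $q_1<\dots<q_N$, $q_0=-\infty$, $q_{N+1}=+\infty$, and suppose that
\[
m=m_j(t),\quad n=n_j(t)\quad\text{for }q_j(t)<x<q_{j+1}(t),\qquad m_jn_j=-b,\qquad 0\le j\le N.
\]
With $p_j=\frac12(m_j-m_{j-1})$ and $r_j=\frac12(n_j-n_{j-1})$, this means
\begin{equation}\label{ansatz}
u=\frac{m_0+m_N}2+\sum_{j=1}^Np_j\sgn(x-q_j)\big(1-e^{-|x-q_j|}\big),\qquad u_x=\sum_{j=1}^Np_je^{-|x-q_j|},
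\end{equation}
and similarly for $v$.

Between the jumps we use $(uv-u_xv_x)_x=u_xn+v_xm$ and $b=-mn$. The first equation of (\ref{sys}) then becomes $m_t=\frac12m(u_xv_{xx}-v_xu_{xx})$, and the Wronskian on the right is constant on each interval. Collecting also the delta functions at $q_j$, we find that (\ref{sys}) holds in distributions if
\begin{equation}\label{ode}
\left\{\begin{array}{l}
q_{j,t}=-\frac12(uv-u_xv_x)(q_j),\\[2pt]
m_{j,t}=m_jS_j,\quad n_{j,t}=-n_jS_j,
\end{array}\right.\qquad S_j=\sum_{s\le j<l}(p_sr_l-r_sp_l)e^{q_s-q_l}.
\end{equation}
This system preserves the constraint $m_jn_j=-b$. The outer values $m_0$ and $m_N$ are constant.

We now return to $v=\bar u$ and $b=-1$. An \emph{$N$-kink profile} is a step function $m$ with $|m|=1$ and exactly $N\ge0$ jumps. It belongs to $\B_0$. Write $m_j/m_{j-1}=e^{\ii\varphi_j}$ with $0<\varphi_j<2\pi$.

\begin{proposition}\label{ham}
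For $N$-kink profiles, (\ref{ode}) is the canonical system
\begin{equation}\label{H}
q_{j,t}=\frac{\partial H}{\partial\varphi_j},\quad\varphi_{j,t}=-\frac{\partial H}{\partial q_j},\qquad H=-\frac12\sum_j\sin\varphi_j-2\im\sum_{s<l}p_s\bar p_le^{q_s-q_l}.
\end{equation}
\end{proposition}
\begin{proof}
The second equation is $\ii\varphi_{j,t}=S_j-S_{j-1}$. For the first, note that $H$ is unchanged by a common rotation of all $m_j$, so we may keep $m_0$ fixed. Then $\partial_{\varphi_j}p_l$ equals $0$, $\frac\ii2m_j$ or $\ii p_l$ according as $l<j$, $l=j$ or $l>j$. Hence
\[
\frac{\partial H}{\partial\varphi_j}=-\frac12\re\Big[\Big(m_{j-1}-2\sum_{s<j}p_se^{q_s-q_j}\Big)\Big(\bar m_j+2\sum_{l>j}\bar p_le^{q_j-q_l}\Big)\Big].
\]
The two factors are $f(q_j)$ and $h(q_j)$.
\end{proof}

\subsection{Explicit solution and Liouville integrability}

Let $k=\ii(1+2z)$, so that $\zeta=(k-\ii)/(k+\ii)$ and $\T'$ corresponds to real $k$. For $N\geq1$, distinct real numbers $k_1,\dots,k_N$ and weights $\rho_a>0$, define the Hankel determinants
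\begin{equation}\label{tau}
\tau_\nu[g]=\det\Big(\sum_a\rho_ag(k_a)k_a^{s+l}\Big)_{s,l=0}^{\nu-1}=\sum_{|I|=\nu}\ \prod_{\substack{a,a'\in I\\a<a'}}(k_a-k_{a'})^2\prod_{a\in I}\rho_ag(k_a),
\end{equation}
with $\tau_0=1$. Let $\pi_0,\dots,\pi_{N-1}$ be the orthonormal polynomials of $\rho=\sum\rho_a\delta_{k_a}$, and let $\pi_N$ be a nonzero multiple of $\prod(k-k_a)$. We use the following classical formulas \cite{Sz}. The polynomial $\pi_\nu(k)$ is proportional to $\tau_\nu[k-\cdot\,]$, and
\begin{equation}\label{kernel}
\sum_{s=0}^\nu\pi_s(k)\pi_s(\tilde k)=\frac{\tau_\nu[(k-\cdot)(\tilde k-\cdot)]}{\tau_{\nu+1}[1]}\quad(\nu<N),\qquad\frac1{\rho_a}=\sum_{s=0}^{N-1}\pi_s(k_a)^2 .
\end{equation}

\begin{lemma}\label{inv}
Fix $m_N\in\T$. The formulas
\begin{equation}\label{sol}
e^{q_{N-\nu}}=\frac{\tau_{\nu+1}[1]}{\tau_\nu[1+k^2]}\quad(0\le\nu<N),\qquad m_{N-\nu}=m_N\frac{\tau_\nu[k+\ii]}{\tau_\nu[k-\ii]}\quad(0\le\nu\le N)
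\end{equation}
define a diffeomorphism from the positive $N$-point measures $\rho$ onto the $N$-kink profiles with right value $m_N$. The spectrum of the profile consists of the points $\xi_a=(k_a-\ii)/(k_a+\ii)$, and $\rho_a=e^{q_N}w_{\xi_a}(q_N)$.
\end{lemma}
\begin{proof}
Take an $N$-kink profile. By (\ref{uniq}) and its mirror image, $F=m_0$ for $x\le q_1$ and $G=\bar m_N$ for $x\ge q_N$. Define $E$ and $T$ by
\[
E_x=-z(1-mG)E,\qquad E(q_N)=1,\qquad T=(1+z-zmG)E .
\]
By (\ref{G}), $T$ has a constant value $T_j$ on $(q_j,q_{j+1})$, and $(e^{-x}GE)_x=-e^{-x}\bar mT$. Put $L_j=e^{-q_j}-e^{-q_{j+1}}$ and $g_j=e^{q_j}(m_j-m_{j-1})$ for $1\le j\le N$. Computing the jump of $T$ at $q_j$, we obtain
\begin{equation}\label{rec}
T_N=1,\qquad T_{j-1}-T_j=zg_j\sum_{s=j}^NL_s\bar m_sT_s .
\end{equation}
So $T_j$ is a polynomial of degree $N-j$. By induction,
\begin{equation}\label{val}
T_j=1\ \text{ at }k=\ii\ (z=0),\qquad T_j=m_j/m_N\ \text{ at }k=-\ii\ (z=-1).
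\end{equation}
For $x<q_1$ we have $\Delta=T_0/((1+z)E)$. Hence the eigenvalues correspond to the real zeros of $T_0$ in the variable $k$.

Let $\gamma_j^2=m_N\bar m_jL_j$, with the convention $L_0=1$, and put $\pi_{N-j}=\gamma_jT_j$. Divide (\ref{rec}) by $g_j$ and subtract consecutive equations. With $1/g_{N+1}=0$, the result is
\[
z\pi_{N-j}=\beta_j\pi_{N-j+1}-\frac{m_j}{L_j}\Big(\frac1{g_j}+\frac1{g_{j+1}}\Big)\pi_{N-j}+\beta_{j+1}\pi_{N-j-1},\qquad\beta_j=\frac{m_N}{g_j\gamma_j\gamma_{j-1}},
\]
for $1\le j\le N$, where $\beta_{N+1}=0$. Since $|m_j|=1$,
\[
\beta_j^2=-\frac1{|g_j|^2L_jL_{j-1}}<0,\qquad\re\frac{m_j}{g_j}=\tfrac12e^{-q_j},\qquad\re\frac{m_j}{g_{j+1}}=-\tfrac12e^{-q_{j+1}}.
\]
Thus the middle coefficient has real part $-\frac12$. In the variable $k$ we obtain a real symmetric three-term recurrence. Its off-diagonal coefficients are positive for a suitable choice of the signs of $\gamma_j$, and $\pi_0=e^{-q_N/2}$.

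By Favard's theorem, $T_0$ has $N$ simple real zeros $k_a$, and $\pi_0,\dots,\pi_{N-1}$ are orthonormal for a positive measure $\rho$ on these zeros. Now (\ref{val}) gives
\begin{equation}\label{op}
e^{-q_{N-\nu}}=\sum_{s=0}^\nu|\pi_s(\ii)|^2,\qquad m_{N-\nu}=m_N\frac{\pi_\nu(-\ii)}{\pi_\nu(\ii)},
\end{equation}
which is (\ref{sol}).

Conversely, let $\rho$ be given. Define $q_j$ and $m_j$ by (\ref{op}), and put $T_j=\pi_{N-j}(k)/\pi_{N-j}(\ii)$. The $\pi_\nu$ have only real zeros, so $q_1<\dots<q_N$ and $|m_j|=1$. Also $L_s\bar m_s=\bar m_N\pi_{N-s}(\ii)^2$. The Christoffel-Darboux formula therefore gives (\ref{rec}) with some nonzero constant in place of $g_j$. Setting $k=-\ii$ shows that this constant is $e^{q_j}(m_j-m_{j-1})$. So the profile has exactly $N$ jumps and the $T_j$ are its polynomials. By (\ref{kernel}), its measure is $\rho$. Both maps are smooth.

Finally, let $\xi=\xi_a$. By (\ref{w}), $w_\xi(x)=w_\xi(q_N)e^{q_N-x}|E|^2$. Since $|m|=1$ and $\bar F=\xi G$, (\ref{sigma}) becomes $(\sigma_\xi)_x=e^{q_N}w_\xi(q_N)e^{-x}|T|^2$. We integrate over $\R$ and use $T_0(k_a)=0$. This gives
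\[
1=e^{q_N}w_\xi(q_N)\sum_{j=1}^NL_j|T_j(k_a)|^2=e^{q_N}w_\xi(q_N)/\rho_a .
\]
\end{proof}

\begin{theorem}\label{thmN}
For every $N\ge1$, the weak solution of (\ref{eq}) with $b=-1$ that starts from an $N$-kink profile is an $N$-kink profile at all times. It is given by (\ref{ansatz}) and (\ref{sol}), with constant $m_N$ and $k_a$, and with
\begin{equation}\label{rho}
\rho_a(t)=\rho_a(0)e^{c_at},\qquad c_a=c(\xi_a)=\frac{1-k_a^2}{2(1+k_a^2)} .
\end{equation}
The system (\ref{H}) is Liouville integrable, with $k_1,\dots,k_N$ as independent integrals in involution. If $c_1>\dots>c_N$, then
\begin{equation}\label{scat}
\begin{split}
q_{N+1-a}&=c_at+\ln\rho_a(0)+\sum_{a'<a}\ln\frac{(k_a-k_{a'})^2}{1+k_{a'}^2}+o(1),\qquad t\to+\infty,\\
q_a&=c_at+\ln\rho_a(0)+\sum_{a'>a}\ln\frac{(k_a-k_{a'})^2}{1+k_{a'}^2}+o(1),\qquad t\to-\infty,
\end{split}
\end{equation}
and in both limits the ratio $e^{\ii\varphi}$ of the kink with speed $c_a$ tends to $\xi_a$.
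\end{theorem}
\begin{proof}
By Proposition \ref{wp}, a local solution of (\ref{ode}) is the unique weak solution. By Lemma \ref{spec}, the $k_a$ are constant. On the characteristic $x=q_N$ we have $h=G=\bar m_N$ and $F(\xi_a)=\bar\xi_am_N$. So (\ref{w}) gives
\[
D\ln w_{\xi_a}=-\tfrac12\re(\bar\xi_a-\bar f\bar h)=c_a-q_{N,t},
\]
which proves (\ref{rho}). By Lemma \ref{inv}, the solution stays in a compact set of $N$-kink profiles on bounded time intervals. Hence it is global. If the speeds are distinct, a single term dominates each sum (\ref{tau}) as $t\to\pm\infty$. This gives (\ref{scat}) and the limits of the ratios.

The $k_a$ are independent by Lemma \ref{inv}. For involutivity we use Moser's scattering argument \cite{Mo}. By (\ref{rec}), the coefficients of $T_0$ are polynomials in $e^{\pm\ii\varphi_j}$ and $e^{q_j-q_{j+1}}$. The Poisson bracket of two coefficients is such a polynomial as well, and it vanishes when all $e^{q_j-q_{j+1}}$ are set to zero. The bracket is also conserved. By (\ref{scat}) it is therefore zero on the dense set where the speeds are distinct, and hence everywhere. The $k_a$ are simple zeros of $T_0$, so they are in involution.
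\end{proof}

\begin{corollary}
Let $b\neq0$ and $m_N\ne0$ be real, and let $k_1,\dots,k_N>1$ be distinct. Put
\[
\rho_a(t)=\rho_a(0)\exp\Big(\frac{b(k_a^2+1)}{2(k_a^2-1)}\,t\Big),\qquad\rho_a(0)>0.
\]
Then
\[
e^{q_{N-\nu}}=\frac{\tau_{\nu+1}[1]}{\tau_\nu[k^2-1]},\qquad m_{N-\nu}=m_N\frac{\tau_\nu[k+1]}{\tau_\nu[k-1]},\qquad n_j=-\frac b{m_j}
\]
define a global real $N$-kink solution of the two-component system (\ref{sys}).
\end{corollary}
\begin{proof}
The scaling $(u,v)(x,t)\mapsto(u,-bv)(x,-bt)$ reduces the claim to $b=-1$. With $n_j=1/m_j$, the statement that (\ref{sol}) and (\ref{rho}) solve (\ref{ode}) is an identity between rational functions of $k_a$, $\rho_a$ and $m_N$. It holds for real $k_a$, positive $\rho_a$ and $|m_N|=1$, so it holds identically. Replacing $k_a$ by $\ii k_a$ gives the stated formulas. By (\ref{kernel}), $e^{-q_{N-\nu}}=\sum_{s\le\nu}\pi_s(1)\pi_s(-1)$. Every term is positive, because the zeros of $\pi_s$ lie in $(1,\infty)$. So the positions remain ordered.
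\end{proof}

\subsection{Examples}

{\sf Example 1}. For $N=1$ we have $m_1/m_0=\xi_1$ and
\[
u=\frac{m_0+m_1}2+\frac{m_1-m_0}2\sgn(x-q_1)\big(1-e^{-|x-q_1|}\big),\qquad q_{1,t}=-\tfrac12\re\xi_1 .
\]
Every speed in $(-\frac12,\frac12]$ occurs. The kink (\ref{oldkink}) is the fastest one, $\xi_1=-1$.

\medskip\noindent
{\sf Example 2}. For $N=2$,
\[
e^{q_2}=\rho_1+\rho_2,\quad e^{q_1}=\frac{(k_1-k_2)^2\rho_1\rho_2}{(1+k_1^2)\rho_1+(1+k_2^2)\rho_2},\quad m_1=m_2\frac{(k_1+\ii)\rho_1+(k_2+\ii)\rho_2}{(k_1-\ii)\rho_1+(k_2-\ii)\rho_2},
\]
and $m_2/m_0=\xi_1\xi_2$. Thus $m_0=m_2$ exactly when the spectrum is a conjugate pair $\{\xi,\bar\xi\}$. In that case $c_1=c_2=c(\xi)$, and the solution is a traveling wave, which we call a \emph{kink pair}. The equation $q_{1,t}=-\frac12W(q_1)$ relates its speed to its width $\ell=q_2-q_1$:
\begin{equation}\label{pair}
1+2c(\xi)=(1-\cos\varphi_1)(1-e^{-\ell}).
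\end{equation}

\noindent
{\sf Example 3}. If $\rho$ is even and $m_N=1$, then $m_{N-\nu}=(-1)^\nu$, and we obtain solutions of the real modified CH equation. For instance, $(k_1,k_2,k_3)=(-1,0,1)$ gives
\[
u=\sum_{j=1}^3(-1)^{j-1}\sgn(x-q_j)\big(1-e^{-|x-q_j|}\big),
\]
\[
e^{q_1}=\frac{e^{t/2}}{2(2+e^{t/2})},\qquad e^{q_2}=\frac{1+e^{t/2}}{2+e^{t/2}},\qquad e^{q_3}=1+e^{t/2}.
\]
Here a kink of speed $\frac12$ passes through a standing pair.

\medskip\noindent
{\bf Remark 1.} For real profiles, the constant in (\ref{ansatz}) is nonzero when $N$ is even and zero when $N$ is odd. The two-kink ansatz of \cite{XQL} has no such constant, which explains the negative result there. Example 3 shows that three kinks of that shape can be superposed.

\section{Resolution into kinks}

In this section $m$ solves (\ref{eq}) with $b=-1$ and $m^0\in\B_0$, except in Lemma \ref{rigid}, which concerns any $m\in\B$. We first characterize the kink profiles, and then locate the weights $w_\xi$ at large times.

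On an interval where $m$ is a constant of modulus one, (\ref{F}) is solved by $F\equiv m$ or by
\begin{equation}\label{step}
\frac1{1-\bar mF}+z=\text{const}\cdot e^x .
\end{equation}

\begin{lemma}\label{rigid}
Let $m\in\B$, and suppose that all the measures $\mu_x$ are carried by one finite set. Then $m$ is an $N$-kink profile for some $N\ge0$.
\end{lemma}
\begin{proof}
By (\ref{mu}), $\zeta FG$ is a finite Blaschke product whose degree is bounded uniformly in $x$. Since $|\zeta FG|\le|F|\le1$, the same is true of $F(x,\cdot)$.

Let $\nu$ be the largest degree of $F(x,\cdot)$ for $x<a$, where $a\le\infty$. Let $O\subset(-\infty,a)$ be the set where this degree is attained. By Hurwitz' theorem, $O$ is open and the zeros of $F$ move continuously on $O$. So, locally on $O$, $F$ is continuous in $x$ and analytic in a fixed neighborhood of $\overline\D$. The identity
\[
(1-\zeta)\big[F(x_2,\zeta)-F(x_1,\zeta)\big]=\int_{x_1}^{x_2}\big(m-(1+\zeta)F+\zeta\bar mF^2\big)dx
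\]
therefore holds near $\zeta=1$. At $\zeta=1$ it gives $\re(\bar mF(x,1))=1$, that is, $m=F(x,1)$ almost everywhere on $O$. Its derivative at $\zeta=1$ then gives $F(x_2,1)=F(x_1,1)$. Thus $m$ is a constant of modulus one on each component of $O$. If $\nu=0$, then $O=(-\infty,a)$ and we are done.

Let $\nu\ge1$, and let $x_1$ lie in a component of $O$. The rational function $1/(1-\bar mF(x_1,\cdot))$ of $z$ has $\nu-1$ finite poles and behaves like $z/|F'(x_1,1)|$ at infinity. By (\ref{step}), as $x$ increases the finite poles persist and the positive leading coefficient increases. So the degree is still $\nu$ at the right endpoint of the component, if that endpoint is less than $a$. This is impossible, and hence $O=(a',a)$ for some $a'\geq-\infty$. On $(-\infty,a')$ the degree is less than $\nu$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{local}
Let $\xi\in\Sigma$ and $\varepsilon>0$. There is $\delta>0$ such that, whenever $w_\xi(x,t)\ge\varepsilon$, the function $F(x,t,\cdot)$ is analytic and bounded by $2$ in $|\zeta-\xi|<\delta$.
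\end{lemma}
\begin{proof}
Let $2\delta_0$ be the distance from $\xi$ to the rest of $\Sigma\cup\{1\}$. For $\zeta\in\D$ with $|\zeta-\xi|<\delta_0$, (\ref{mu}) gives $|1/\Delta|\ge\varepsilon/|\zeta-\xi|-1/\delta_0$. So $|\Delta|\le\frac12$, and hence $|F|\ge\frac12$, for $\zeta\in\D$ in a neighborhood of $\xi$ that does not depend on $(x,t)$. The claim follows by reflection across $\T$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{speed}
Let $\xi\in\Sigma$ and $|t_\nu|\to\infty$. If $w_\xi(x_\nu,t_\nu)\ge\varepsilon>0$, then $x_\nu/t_\nu\to c(\xi)$.
\end{lemma}
\begin{proof}
Write $x_\nu=X(y_\nu,t_\nu)$. By the symmetry (\ref{sym}) and a passage to subsequences, we may assume $y_\nu\le0$. Since $|D\ln w_\xi|\le1$, we have $\ln w_\xi(y_\nu,0)\ge\ln\varepsilon-|t_\nu|$. Lemma \ref{spec}(iii) then shows that $y_\nu=O(|t_\nu|)$ and
\begin{equation}\label{tail}
\ln w_\xi(y_\nu,0)=y_\nu+o(|t_\nu|).
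\end{equation}

Let us introduce
\[
K=\zeta+(h-\zeta\bar f)F-fh,\qquad\Lambda_\nu(\zeta)=\frac1{2t_\nu}\int_0^{t_\nu}K(X(y_\nu,t),t,\zeta)\,dt .
\]
The function $\Lambda_\nu$ is analytic in $\D$ and continuous up to $\T'$. It satisfies $|\Lambda_\nu|\le2$ and $\Lambda_\nu(0)=0$. On $\T'$, equation (\ref{Ft}) says that $D\arg F=\frac12\im K$. Equation (\ref{w}) says that $D\ln w_\xi=X_t-c(\xi)-\frac12\re K(\xi)$. Integrating along the characteristic, we get
\begin{gather}
F(x_\nu,t_\nu,\zeta)=F(y_\nu,0,\zeta)\,e^{\ii t_\nu\im\Lambda_\nu(\zeta)},\qquad\zeta\in\T',\label{arg}\\
\ln w_\xi(x_\nu,t_\nu)-\ln w_\xi(y_\nu,0)=x_\nu-y_\nu-c(\xi)t_\nu-t_\nu\re\Lambda_\nu(\xi).\label{mod}
\end{gather}
In view of (\ref{tail}) and (\ref{mod}), it remains to show that $\re\Lambda_\nu(\xi)\to0$.

Put $\psi_\nu(\theta)=\im\Lambda_\nu(e^{\ii\theta})-\im\Lambda_\nu(\xi)$, so that $|\psi_\nu|\le4$. By (\ref{arg}),
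\begin{equation}\label{dpsi}
t_\nu\frac{d\psi_\nu}{d\theta}=|F'(x_\nu,t_\nu,e^{\ii\theta})|-|F'(y_\nu,0,e^{\ii\theta})| .
\end{equation}
The argument of $\zeta FG$ increases along $\T'$ at the rate $1+|F'|+|G'|$, and it is a multiple of $2\pi$ only on $\Sigma$. So for every closed arc $\Gamma\subset\T'$ and all $(x,t)$,
\[
\int_\Gamma|F'|\,d\theta\le2\pi\big(\#(\Sigma\cap\Gamma)+1\big).
\]
Hence $\psi_\nu\to0$ pointwise on $\T'$. Near $\xi$, both terms on the right of (\ref{dpsi}) are bounded uniformly in $\nu$: the first by Lemma \ref{local}, and the second by Lemma \ref{spec}(i), since $y_\nu\le0$. Therefore $|\psi_\nu(\theta)|/|e^{\ii\theta}-\xi|$ is uniformly bounded on $\T'$.

Schwarz' formula gives
\[
\Lambda_\nu(\zeta)-\ii\im\Lambda_\nu(\xi)=\frac\ii{2\pi}\int_0^{2\pi}\frac{e^{\ii\theta}+\zeta}{e^{\ii\theta}-\zeta}\,\psi_\nu(\theta)\,d\theta .
\]
Letting $\zeta\to\xi$ radially and then using dominated convergence, we conclude that
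\[
|\re\Lambda_\nu(\xi)|\le\frac1\pi\int_0^{2\pi}\frac{|\psi_\nu(\theta)|}{|e^{\ii\theta}-\xi|}\,d\theta\longrightarrow0 .
\]
\end{proof}

Let $|t_\nu|\to\infty$, and let $x_\nu$ be arbitrary. Along a subsequence, $m(\cdot+x_\nu,t_\nu)$ converges weak-$*$ to some $m^\infty\in\B$, and $x_\nu/t_\nu$ converges to some $c\in[-\infty,\infty]$. We call $m^\infty$ a \emph{limit profile} at $x_\nu$, and mark its spectral objects with the superscript $\infty$.

\begin{lemma}\label{limit}
Every limit profile is a kink profile with spectrum contained in $\{\xi\in\Sigma:c(\xi)=c\}$, and the convergence is strong in $L^2_{\rm loc}$. For each $\xi\in\Sigma$ and each $x$, $w_\xi(x+x_\nu,t_\nu)$ converges to the mass of $\mu^\infty_x$ at $\xi$.
\end{lemma}
\begin{proof}
By Lemma \ref{weyl} and (\ref{mu}), $\mu_{x+x_\nu,t_\nu}\to\mu_x^\infty$ weakly. All these measures are carried by the closed set $\Sigma\cup\{1\}$, in which the points of $\Sigma$ are isolated. So the masses at these points converge. By Lemma \ref{speed}, the limiting mass vanishes unless $c(\xi)=c$. Hence all $\mu_x^\infty$ are carried by one set of at most three points, and Lemma \ref{rigid} applies. The convergence is strong because $|m|\le1=|m^\infty|$.
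\end{proof}

For $\xi\in\Sigma$, let $x_\xi(t)$ be a point where $w_\xi(\cdot,t)$ attains its maximum. We show next that each weight neither vanishes nor splits.

\begin{lemma}\label{bump}
We have $\liminf_{|t|\to\infty}w_\xi(x_\xi(t),t)>0$ and $x_\xi(t)/t\to c(\xi)$. If $|t_\nu|\to\infty$ and $|x_\nu-x_\xi(t_\nu)|\to\infty$, then $w_\xi(x_\nu,t_\nu)\to0$.
\end{lemma}
\begin{proof}
Let $m^\infty$ be a limit profile at $x_\xi(t_\nu)$, with outer values $m_0$ and $m_N$. The functions $F(\cdot+x_\xi(t_\nu),t_\nu,\xi)$ have modulus one and are uniformly Lipschitz. A subsequence converges to a solution $\Phi$ of (\ref{F}) with coefficient $m^\infty$ and $\zeta=\xi$. By (\ref{w}) and the choice of $x_\xi$,
\begin{equation}\label{pos}
\int_0^x\re\big(z\,\overline{m^\infty}\,\Phi\big)\,dy\ge0\qquad\text{for all }x\in\R.
\end{equation}
By (\ref{step}), either $\Phi\equiv m_0$ near $-\infty$, or $\Phi\to\bar\xi m_0$ there. In the second case the integrand tends to $\frac12$, contrary to (\ref{pos}). Similarly, either $\Phi\equiv\bar\xi m_N$ near $+\infty$, or $\Phi\to m_N$ there. In the second case the integrand tends to $-\frac12$, again contrary to (\ref{pos}).

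Thus $\Phi=F^\infty(\cdot,\xi)$, and $\xi F^\infty G^\infty=1$ near $+\infty$. So $\xi$ is an eigenvalue of $m^\infty$, and $w_\xi(x_\xi(t_\nu),t_\nu)\to w_\xi^\infty(0)>0$. This proves the first claim. The second follows from Lemma \ref{speed}.

Now suppose that $w_\xi(x_\nu,t_\nu)\ge\varepsilon$, and take a limit profile at $x_\nu$. It has the eigenvalue $\xi$, so $w^\infty_\xi>0$ everywhere. By Lemma \ref{local} and Vitali's theorem, $\sigma_\xi(x+x_\nu,t_\nu)\to\sigma^\infty_\xi(x)$ for every $x$. By Lemma \ref{spec}(iv), there is $R$ such that
\[
\sigma_\xi(x_\nu-R,t_\nu)<\tfrac12<\sigma_\xi(x_\nu+R,t_\nu)
\]
for large $\nu$ in the subsequence. Along a further subsequence, and with a larger $R$, the same holds with $x_\xi(t_\nu)$ in place of $x_\nu$. Since $\sigma_\xi$ is monotone, $|x_\nu-x_\xi(t_\nu)|\le2R$. This proves the last claim.
\end{proof}

Because (\ref{eq}) is invariant under constant phase rotations, we compare profiles by
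\[
d(m,\tilde m)^2=\sup_{a\in\R}\ \min_{|\epsilon|=1}\ \frac12\int e^{-|x-a|}|m-\epsilon\tilde m|^2dx .
\]
At each point $a$, the minimizing $\epsilon$ satisfies $|u(a)-\epsilon\tilde u(a)|\le d$ and $|u_x(a)-\epsilon\tilde u_x(a)|\le d$.

Let $C_1>C_2>\cdots$ be the distinct values of $c(\xi)$ on $\Sigma$. If there are infinitely many, they tend to $-\frac12$. If there are only $L$, we set $C_{L+1}=-\frac12$. Each set $\Sigma_l=\{\xi\in\Sigma:c(\xi)=C_l\}$ is a single point or a conjugate pair. A kink profile with spectrum $\Sigma_l$ is therefore a single kink or a kink pair, traveling with speed $C_l$.

\begin{theorem}\label{thmR}
Let $m$ be the solution of (\ref{eq}) with $b=-1$ and $m^0\in\B_0$. Let $L$ be a nonnegative integer not exceeding the number of speeds. Then there are kink profiles $\kappa_l(\cdot,t)$, $1\le l\le L$, with spectrum $\Sigma_l$ and with jumps located at $C_lt+o(|t|)$, such that
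\begin{equation}\label{res}
\limsup_{t\to\pm\infty}\ d\big(m(\cdot,t),\ \kappa_1(\cdot,t)\cdots\kappa_L(\cdot,t)\big)\le\sqrt{2+4C_{L+1}}\,.
\end{equation}
If $m^0$ is a kink profile, then $\Sigma$ is finite and the right side is zero when all speeds are included. For every other $m^0\in\B_0$, the set $\Sigma$ is infinite and the right side tends to zero as $L\to\infty$.
\end{theorem}
\begin{proof}
The last two sentences follow from Lemmas \ref{inv} and \ref{rigid}. For the rest, it suffices to show that every sequence $|t_\nu|\to\infty$ has a subsequence along which such profiles exist. Indeed, it then follows that for each $\eta>0$ and all large $|t|$ there are profiles with jumps within $\eta|t|$ of $C_lt$ and with distance at most $\sqrt{2+4C_{L+1}}+\eta$. We then let $\eta$ tend to zero slowly.

Let $\Sigma^*=\Sigma_1\cup\dots\cup\Sigma_L$, which is finite. Pass to a subsequence along which the limit profile $m^\xi$ at $x_\xi=x_\xi(t_\nu)$ exists for each $\xi\in\Sigma^*$, and each difference $x_\xi-x_{\xi'}$ has a limit in $[-\infty,\infty]$. This limit is infinite when the speeds differ. By Lemmas \ref{limit} and \ref{bump} and the boundedness of $(\ln w_{\xi'})_x$, the spectrum of $m^\xi$ consists of those $\xi'$ for which the limit is finite. For each $l$ there are two cases.

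{\sf Case 1}: $m^\xi$ has spectrum $\Sigma_l$ for $\xi\in\Sigma_l$. We pick one such $\xi$ and set $\kappa_l=m^\xi(\cdot-x_\xi)$.

{\sf Case 2}: $\Sigma_l=\{\xi,\bar\xi\}$ with $\xi\neq\bar\xi$ and $x_{\bar\xi}-x_\xi\to+\infty$. Then $m^\xi$ and $m^{\bar\xi}$ are single kinks with ratios $\xi$ and $\bar\xi$. We take for $\kappa_l$ a kink pair with values $1,e^{\ii\varphi_1},1$, whose jumps are those of $m^\xi(\cdot-x_\xi)$ and $m^{\bar\xi}(\cdot-x_{\bar\xi})$. Its width tends to infinity and $\xi\ne\pm1$. So for large $\nu$ we can solve (\ref{pair}) with $e^{\ii\varphi_1}\to\xi$, and then $\kappa_l$ has spectrum $\Sigma_l$.

In both cases the jumps stay at bounded distance from points $x_\xi$ with $\xi\in\Sigma_l$, so they lie at $C_lt_\nu+o(|t_\nu|)$. Let $\kappa=\kappa_1\cdots\kappa_L$. Choose points $a_\nu$ at which the supremum in $d(m,\kappa)^2$ is attained up to $o(1)$, and consider any further subsequence.

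Suppose that $a_\nu-x_\xi$ stays bounded for some $\xi\in\Sigma^*$. Up to constant phases, both $m(\cdot+x_\xi,t_\nu)$ and $\kappa(\cdot+x_\xi)$ converge to $m^\xi$ in $L^2_{\rm loc}$. So the expression in $d^2$ at $a_\nu$ tends to zero.

Suppose instead that $|a_\nu-x_\xi|\to\infty$ for all $\xi\in\Sigma^*$. Then $\kappa$ is constant on growing intervals centered at $a_\nu$. By Lemma \ref{bump}, $w_\xi(a_\nu,t_\nu)\to0$ for all $\xi\in\Sigma^*$. Since $\sum w_\xi\le1$, formula (\ref{trace}) gives
\[
1-W(a_\nu,t_\nu)\le1+2C_{L+1}+o(1).
\]
By (\ref{flat}), the expression in $d^2$ at $a_\nu$ is at most $2+4C_{L+1}+o(1)$. This proves (\ref{res}).
\end{proof}

\begin{corollary}
If $m^0\in\B_0$ is real, the profiles $\kappa_l$ in Theorem \ref{thmR} can be taken real. Thus the solution of the modified CH equation resolves into at most one kink (\ref{oldkink}), with speed $\frac12$, and a train of intervals on which $m$ has the sign opposite to the surrounding value $\pm1$. The interval with speed $C_l<\frac12$ has length $-\ln(\frac12-C_l)$.
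\end{corollary}
\begin{proof}
The solution stays real, and $F(\bar\zeta)=\overline{F(\zeta)}$, and likewise for $G$. So $\Sigma$ is symmetric and $w_\xi=w_{\bar\xi}$, and we may take $x_\xi=x_{\bar\xi}$. Only Case 1 occurs, and the limit profiles are real. The length follows from (\ref{pair}) with $\varphi_1=\pi$.
\end{proof}

\noindent{\bf Remark 2.} The right side of (\ref{res}) equals $|1-\xi|$ for $\xi\in\Sigma_{L+1}$, which is the jump of $m$ across a single kink with the first omitted speed. Every nonconstant continuous $m^0\in\B_0$, such as $m^0=\tanh x$, has infinite spectrum and so produces infinitely many kinks.

\section{Conclusions and discussions}

The single kink of \cite{XQ} belongs to a family of $N$-kink solutions with an integrable Hamiltonian structure and explicit formulas. For equation (\ref{eq}) with $b<0$, kinks and kink pairs describe the large-time behavior of every solution with $|m|^2\le-b$ and $|u|^2\to-b$ at infinity. In this regime they play the role that peakons play for the dispersionless CH equation.

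Some questions are left open. For general data, Theorem \ref{thmR} locates the kinks only up to $o(|t|)$, allows the shape of a complex kink pair to vary within the family (\ref{pair}), and determines the overall phase only locally. We expect constant phase shifts like those in (\ref{scat}) under a decay assumption, but have not proved this. Our resolution argument uses $|m|^2\le-b$ throughout. It does not cover the real two-component system or the kink-peakon solutions of \cite{XQL}.

\end{document}
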